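\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\sd}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ai}{Ai}

\title{Matrix orthogonal polynomials with a varying matrix part:\\ strong asymptotics in the optimal range}
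\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider matrix orthogonal polynomials of degree $N$ for weights $e^{-Nv}M$, where $v$ is regular with any number of cuts and $M$ varies with $N$. Suppose that $M^{\pm1}$ are analytic and bounded by $e^{\tau}$ near the cuts, or that $M$ is a polynomial of degree $\tau$ with coefficients of any size and no singular points close to the cuts. We prove outer, inner and norm asymptotics with error $O(\tau^2/N)$, and Airy asymptotics with error $O(\tau N^{-1/3})$. Both errors are optimal. As an application we obtain strong asymptotics for the fixed weight $e^{-v(x)}e^{Ax}e^{A^*x}$, for every polynomial potential $v$ and every matrix $A$. The Hermite case lies exactly at the threshold, and there the Szeg\H{o} formula acquires an explicit extra factor.
\end{abstract}
\textbf{MSC classification numbers:} 33C45, 42C05, 30E15, 41A60

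\section{Introduction}

The subject of this paper is the large degree behavior of matrix valued orthogonal polynomials (MVOPs) for $r\times r$ weights
\begin{equation}\label{W}
W_N(x)=e^{-Nv(x)}M(x),\qquad x\in\R,
\end{equation}
whose matrix part $M=M_N$ may change with $N$. Here $v$ is a real polynomial of degree $2m\ge2$ with positive leading coefficient, and $M$ is continuous and Hermitian positive definite. The monic MVOP $P_N$ and its norm $\cH_N$ are defined by
\[
\int_\R P_N(x)W_N(x)x^j\,dx=\delta_{jN}\cH_N,\qquad 0\le j\le N.
\]

The motivating example is the fixed weight
\begin{equation}\label{fixed}
e^{-v(x)}e^{Ax}e^{A^*x}.
\end{equation}
For $v=x^2$ and certain nilpotent $A$ it was introduced by Dur\'an and Gr\"unbaum, who also found explicit formulas in size $2\times2$ \cite{DG4,DG5}. Rescaling brings \eqref{fixed} to the form \eqref{W}, but the resulting $M$ depends on $N$ and its condition number is in general unbounded.

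Dea\~no and Rom\'an \cite[Theorem 4.1]{DR} obtained outer, inner and Airy asymptotics when $M$ is analytic and independent of $N$ and there is one cut. They combine the steepest descent method \cite{DZ,DKMVZa,DKMVZb} with a matrix Szeg\H{o} function, as in \cite{DKR}. Lahiry \cite{La} treated several cuts, again for fixed $M$. Alves \cite{Al} studied $2\times2$ weights with a non-scalar exponent under a commutativity hypothesis that reduces them to scalar problems. Dependence of $M$ on $N$ is posed as an open problem in \cite[Section 9]{DR}, in particular for \eqref{fixed} with $v=x^2$. For $r=1$ one can absorb $\log M$ into the potential, but this fails when the values of $M$ do not commute.

We determine how fast $M$ may vary before the formulas of \cite{DR} break down, and we solve the problem for \eqref{fixed}.

\begin{assumption}\label{ass}
The equilibrium measure $\mu$ of $v$ is regular. That is, its support is $E=\bigcup_{j=0}^{\mathfrak g}[a_j,b_j]$, its density is positive inside $E$ and vanishes exactly like a square root on $\partial E$, and the Euler--Lagrange inequality is strict on $\R\setminus E$. Moreover, for a fixed $\delta>0$ and some $\tau=\tau_N\ge1$, one of the following holds.
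\begin{itemize}
\item[(A)] $M$ is analytic and invertible on $\Omega_\delta=\{z:\dist(z,E)\le\delta\}$, with $\|M^{\pm1}\|\le e^\tau$ there, and $\|M(x)\|\le e^{\tau(1+x^{2m})}$ on $\R$.
\item[(B)] $M$ is a polynomial of degree at most $\tau$, and the zeros of $\det M$ are at distance at least $\delta$ from $\partial E$ and at least $\tau N^{-2/3}$ from $E$.
\end{itemize}
\end{assumption}

Condition (B) does not restrict the size of the coefficients. The outer and inner formulas turn out to hold for $\tau=o(N^{1/2})$, and the Airy formula for $\tau=o(N^{1/3})$. Between these thresholds no Airy parametrix is available, and we replace it by an a priori bound on the exact solution. The general idea of such a replacement appears in Piorkowski's work on scalar weights \cite{Pi}. Our bound is obtained differently, from a damped maximum principle and the positivity of the weight.

We write $|\cdot|$ for the Euclidean norm of a row, $X^\#(z)=X(\bar z)^*$ and $\sd(z)=\dist(z,\partial E)$. The Pauli matrix $\sigma_3$ is taken with $r\times r$ blocks. Positive constants $c,C$ may change from line to line.

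\section{Riemann--Hilbert problem}

Let $p=\eta P_N$ for a constant row $\eta$, and put
\[
q(z)=\frac1{2\pi i}\int_\R\frac{p(x)W_N(x)}{x-z}\,dx.
\]
The row $(p,q)$ solves the Riemann--Hilbert problem of \cite{CM,GIM}. It is analytic off $\R$, and
\begin{equation}\label{RH}
q_+=q_-+pW_N\ \text{ on }\R,\qquad z^{N+1}q(z)\to-\frac{\eta\cH_N}{2\pi i}\ \text{ as } z\to\pm i\infty.
\end{equation}
Since $(p(x)^*-p(\bar z)^*)/(x-z)$ has degree less than $N$ in $x$, orthogonality also gives
\begin{equation}\label{Herg}
2\pi i\,q(z)p^\#(z)=\int\frac{d\nu(x)}{x-z},\qquad d\nu=pW_Np^*\,dx\ge0.
\end{equation}

We need the following standard consequences of regularity \cite{DKMVZa}. Let $g(z)=\int\log(z-x)\,d\mu(x)$ and $\phi=v+\ell-2g$, with the constant $\ell$ chosen so that $\re\phi=0$ on $E$. Then $\re\phi>0$ on $\R\setminus E$, and $\re\phi\le-c|\im z|$ near compact subsets of the interior of $E$. At each $e\in\partial E$ there is a conformal map $f_e$, real on $\R$ and negative on $E\setminus\{e\}$, with $f_e(e)=0$, such that $\phi-\frac43f_e^{3/2}$ is an imaginary constant in each half-plane. We decrease $\delta$ so that these maps are defined on disjoint discs $|z-e|\le\delta$.

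\section{Matrix Szeg\H{o} function}

There is a function $D$, analytic in $\widehat\C\setminus[a_0,b_{\mathfrak g}]$ and bounded together with its inverse, such that
\[
D_\pm D_\pm^*=M\ \text{ on }E,\qquad D_+=D_-U_j\ \text{ on }(b_{j-1},a_j),
\]
with constant unitary matrices $U_j$. It is unique up to a constant unitary right factor. This is the Wiener--Masani theorem \cite{WM} for one cut, and \cite[Theorem 1.4]{La} in general. The formula $M(D^\#)^{-1}$ continues $D$ analytically across $E$, in the variable $f_e^{1/2}$ near an endpoint. Put
\[
L=D^{-1}M(D^\#)^{-1}.
\]
Its boundary values $L_\pm=D_\pm^{-1}D_\mp$ on $E$ are unitary. This is why $L$ can be controlled even when $M$ and $D$ cannot.

\begin{proposition}\label{propL}
Let $\tau\le N^{3/5}$ and let $N$ be large. There is $C_0$, independent of $M$ and $N$, such that
\begin{enumerate}
\item[(a)] $\|L(z)^{\pm1}\|\le\exp(C_0\tau\re f_e(z)^{1/2})$ for $|z-e|\le\delta/2$;
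\item[(b)] $\|L(z)^{-1}\|\le2$ if $\dist(z,E)\le2N^{-3/4}$ and $\sd(z)\ge\delta/2$;
\item[(c)] $\|L_\pm(x)\|\le\exp(C_0\tau(1+x^{2m}))$ on $\R\setminus E$.
\end{enumerate}
\end{proposition}

\begin{proof}
The jumps in the gaps are unitary, so $\log\|D^{\pm1}\|$ and $\log\|L^{\pm1}\|$ are subharmonic across the gaps. Put $\kappa=\tau N^{-2/3}/2$. We first prove (c) and
\begin{equation}\label{crude}
\log\|L^{\pm1}\|\le C\tau\ \text{ if }\sd(z)\le3\delta/4,\qquad \log\|L^{-1}\|\le C\tau\log N\ \text{ on }\Omega_\kappa.
\end{equation}
Under (A), the maximum principle gives $\|D^{\pm1}\|\le e^{\tau/2}$, and the claims follow.

Under (B), let $G(z,\zeta)$ be the Green function of $\widehat\C\setminus E$. The function $\log\|L\|-\tau G(\cdot,\infty)$ is subharmonic, bounded above and zero on $E$. Hence $\log\|L\|\le\tau G(\cdot,\infty)$, which gives (c). If $z_j$ are the zeros of $\det M$, at most $r\tau$ in number, then
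\[
\log|\det L(z)|=\sum_j\bigl(G(z,\infty)-G(z,z_j)\bigr),
\]
because the difference of the two sides is bounded, harmonic and zero on $E$. Now \eqref{crude} follows from $\|L^{-1}\|\le\|L\|^{r-1}/|\det L|$ and from $G(z,\zeta)\le C+\log^+|z-\zeta|^{-1}$ for $z\in\Omega_\delta$.

Since $\log\|L^{\pm1}\|=0$ on $E$, comparison with harmonic measure in the slit disc around $e$ gives (a). The same comparison in half-discs of radius $\kappa$ centered on $E$ gives, for $z$ as in (b), $\log\|L^{-1}\|\le C\tau\kappa^{-1}|\im z|\log N\le CN^{-1/12}\log N$.
\end{proof}

\section{Main results}

Let $K_j=e^{-2\pi iN\mu([a_j,\infty))}U_j$. The global parametrix $\Theta$ is the $2r\times2r$ function, analytic off $[a_0,b_{\mathfrak g}]$, with $\Theta(\infty)=I$, $\Theta=O(\sd^{-1/4})$ at $\partial E$, and
\begin{equation}\label{Theta}
\Theta_+=\Theta_-\begin{pmatrix}0&I\\-I&0\end{pmatrix}\ \text{ on }E,\qquad
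\Theta_+=\Theta_-\diag(K_j,K_j^{-1})\ \text{ on }(b_{j-1},a_j).
\end{equation}
Lahiry \cite{La} proved that this problem has a unique solution for all unitary $K_j$. Put $\Theta^{(1)}=-2\pi i\lim_{z\to\infty}z\Theta_{12}(z)$. For $E=[-1,1]$ the solution is classical, and
\[
\Theta_{11}(z)=\frac{\varphi(z)^{1/2}}{\sqrt2\,(z^2-1)^{1/4}}I,\qquad\Theta^{(1)}=\pi I,\qquad\varphi(z)=z+(z^2-1)^{1/2}.
\]

\begin{theorem}\label{main}
Under Assumption \ref{ass}, there is $c>0$ such that the following hold for $\tau\le cN^{1/2}$.
\begin{enumerate}
\item[(i)] (Outer asymptotics.) If $\dist(z,E)\ge\delta$, then
\[
P_N(z)=e^{Ng(z)}D(\infty)\bigl[\Theta_{11}(z)+O(\tau^2/N)\bigr]D(z)^{-1}.
\]
\item[(ii)] (Inner asymptotics.) If $x\in E$ and $\sd(x)\ge\delta$, then
\[
P_N(x)=\sum_\pm e^{Ng_\pm(x)}D(\infty)\bigl[\Theta_{11\pm}(x)+O(\tau^2/N)\bigr]D_\pm(x)^{-1}.
\]
\item[(iii)] (Norms.) $\cH_N=e^{N\ell}D(\infty)\bigl[\Theta^{(1)}+O(\tau^2/N)\bigr]D(\infty)^*$.
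\end{enumerate}
For each integer $k\ge1$ there is $c_k>0$ such that the following also hold for $\tau\le c_kN^{1/3}$.
\begin{enumerate}
\item[(iv)] (Edge asymptotics.) If $e\in\partial E$ and $|z-e|\le kN^{-2/3}$, then in either half-plane
\[
P_N(z)=N^{1/6}e^{N(v(z)+\ell)/2}D(\infty)\bigl[\Gamma_e\Ai(N^{2/3}f_e(z))+O(\tau N^{-1/3})\bigr]D(z)^{-1},
\]
where $\Gamma_e=2\sqrt\pi\lim_{z\to e}f_e^{1/4}e^{-N\phi/2}\Theta_{11}$, with the limit taken in the same half-plane.
\item[(v)] (Expansion.) The bracket in (i) equals $\Theta_{11}+\sum_{j=1}^{k-1}\Pi_jN^{-j}+O(\tau^{3k-1}N^{-k})$. The functions $\Pi_j=O(\tau^{3j-1})$ depend on $N$ only through $v$, $M$, $\tau$ and the matrices in \eqref{Theta}.
\end{enumerate}
The constants depend only on $v,\delta,r,k$. They are uniform on compact sets of regular potentials with the same degree and the same support.
\end{theorem}

For one cut and fixed $M$ we recover the asymptotics of \cite{DR}.

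\begin{remark}[Optimality]
Take $v=2x^2$ and $M=\diag(e^{\kappa x},e^{-\kappa x})$ with $\kappa\ge1$. Then $E=[-1,1]$, $D=\diag(e^{\kappa/(2\varphi)},e^{-\kappa/(2\varphi)})$, and (A) holds with $\tau=2\kappa$. Completing the square shows that the entries of $P_N$ are the scalar polynomial shifted by $\pm\kappa/(4N)$, and that $\cH_N$ is the scalar norm times $e^{\kappa^2/(8N)}$. For $\kappa\le cN^{1/2}$, the bracket in (i) is the scalar one multiplied by $\exp(\kappa^2g''(z)/(32N)+O(\kappa/N))$. At $z=1$, the argument of the Airy function is shifted by about $\pm f_1'(1)\kappa/(4N^{1/3})$. So the errors in (i), (iii) and (iv) are attained, and neither threshold can be raised.
\end{remark}

Now let $P_n$ be the monic MVOP for a fixed weight $e^{-v}M$, with no regularity hypothesis on $v$. Let $[d_n-c_n,d_n+c_n]$ be its Mhaskar--Rakhmanov--Saff interval. By \cite[Section 5]{DKMVZb}, $c_n\asymp n^{1/(2m)}$ and $d_n=O(1)$. Moreover, for large $n$ the potentials $v(c_nz+d_n)/n$ are regular with support $[-1,1]$, and they converge to a multiple of $z^{2m}$, which is also regular.

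\begin{corollary}\label{cor}
Theorem \ref{main} applies to $c_n^{-n}P_n(c_nz+d_n)$, with $N=n$ and matrix part $M(c_nz+d_n)$, in the following cases.
\begin{enumerate}
\item[(a)] $M$ is any positive definite matrix polynomial. The error is $O(n^{-1})$ in (i)--(iii) and $O(n^{-1/3})$ in (iv).
\item[(b)] $M^{\pm1}$ are entire and $O(e^{C|z|^\alpha})$, with $0<\alpha<m$. The error is $O(n^{\alpha/m-1})$ in (i)--(iii). If $\alpha<2m/3$, then (iv) holds with error $O(n^{\alpha/(2m)-1/3})$.
\end{enumerate}
In particular, (i)--(iv) hold for \eqref{fixed} if $A$ is nilpotent, and for every $A$ if $\deg v\ge4$.
\end{corollary}

\begin{proof}
In (a), the rescaled zeros of $\det M$ tend to $0$ and stay at distance at least $cn^{-1/2}$ from $\R$, so (B) holds with bounded $\tau$. In (b), condition (A) holds with $\tau=Cn^{\alpha/(2m)}$.
\end{proof}

The remaining case of \eqref{fixed} is quadratic $v$, which an affine change of variable reduces to $v=x^2$. Here $\tau\asymp n^{1/2}$ for general $A$. Let $A_0$ be the matrix that acts as $\re\lambda$ on the generalized eigenspace of each eigenvalue $\lambda$ of $A$.

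\begin{theorem}\label{herm}
Let $A$ be any complex matrix. Let $P_N$, $\cH_N$ and $D$ correspond to $v=2x^2$ and $M(x)=e^{\sqrt{2N}Ax}e^{\sqrt{2N}A^*x}$, which is the rescaled form of $e^{-x^2}e^{Ax}e^{A^*x}$. Put
\[
\Xi(z)=\exp\Bigl(-\frac{A_0^2}{\varphi(z)^2-1}\Bigr).
\]
As $N\to\infty$, locally uniformly for $z\in\C\setminus[-1,1]$ and $x\in(-1,1)$,
\begin{align}
P_N(z)&=e^{Ng(z)}\,\Xi(z)D(\infty)\bigl[\Theta_{11}(z)+o(1)\bigr]D(z)^{-1},\label{Hout}\\
P_N(x)&=\sum_\pm e^{Ng_\pm(x)}\,\Xi_\pm(x)D(\infty)\bigl[\Theta_{11\pm}(x)+o(1)\bigr]D_\pm(x)^{-1},\label{Hin}\\
\cH_N&=\pi e^{N\ell}e^{A_0^2/2}D(\infty)\bigl[I+o(1)\bigr]D(\infty)^*\bigl(e^{A_0^2/2}\bigr)^*.\label{Hnorm}
\end{align}
\end{theorem}

Proposition \ref{expl} below gives a version of \eqref{Hout} and \eqref{Hnorm} in which the dependence on the degree is fully explicit.

\section{Steepest descent analysis}\label{sd}

In this section $N$ is large and $\tau\le N^{3/5}$.

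\subsection{First transformation. Normalization}

Fix a unit row $\xi$ and take $p=e^{-N\ell/2}\xi D(\infty)^{-1}P_N$. Define
\[
F=e^{N(g-\ell/2)}D^{-1},\qquad \cL=FW_NF^\#=e^{-N\phi}L,\qquad T=(T_1,T_2)=(pF^{-1},qF^\#).
\]
We have $F_\pm W_NF_\pm^*=I$ on $E$, and $F_+=K_j^{-1}F_-$ in the gaps. By \eqref{RH},
\[
T_+=T_-\begin{pmatrix}\cL_-&I\\0&\cL_+\end{pmatrix}\ \text{ on }E,\qquad
T_+=T_-\diag(K_j,K_j^{-1})+(0,T_{1+}\cL_+)\ \text{ on }\R\setminus E,
\]
with $K_j=I$ on the unbounded components. Also $T\to(\xi,0)$ along the imaginary axis, and $|T_1|$ is subharmonic in $\widehat\C\setminus E$.

Near $e$ we use the variable $s=f_e(z)^{1/2}$. Let $\DD_e(y)=\{z:|s|<y\}$ and $\DD(y)=\bigcup_e\DD_e(y)$, and fix $\rho>0$ such that $\sd<\delta/8$ on $\DD(5\rho)$. In local arguments $e$ is a right endpoint; the others are handled by $z\mapsto-z$. In the lower half of $\DD_e(5\rho)$ we replace $F$ by $K_j^{-1}F$, and we make the corresponding change in $\Theta$. This removes the factors $K_j$ from the local jumps and changes no norms.

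The formula $F(-s)=(W_NF^\#(s))^{-1}$ continues $F$ from $\re s>0$ to $|s|<5\rho$. So $T_1$ and $\cL$ are analytic in this disc, and $\cL(s)=F(s)F(-s)^{-1}$. For $\pm\im s>0$ we put $T_2=q^\pm F^\#$, where $q^\pm$ continues $q$ analytically from $\pm\im z>0$. Then
\begin{equation}\label{refl}
T_2(-s)=T_2(s)\cL(s)^{-1}\mp T_1(s)\qquad(\pm\im s>0),
\end{equation}
and the jump of $T_2$ across the real $s$-axis is
\begin{equation}\label{Jdef}
J(s)=T_1(s)\cL(s)=T_1(-s).
\end{equation}
We introduce the scales
\[
\sigma=\max\{(C_0\tau/N)^{1/2},N^{-1/3}\},\qquad\Lambda=\tfrac43N\sigma^3\ge1,\qquad t=s/\sigma.
\]
Proposition \ref{propL}(a) gives
\begin{equation}\label{Lloc}
\|\cL(s)^{\pm1}\|\le\exp\bigl(\Lambda(\re t\mp\re t^3)\bigr),\qquad\re s\ge0.
\end{equation}
In particular,
\begin{equation}\label{Lone}
\|\cL(s)^{-1}\|\le1\qquad\text{if }\pi/4\le|\arg s|\le\pi/2\text{ and }|s|\ge\sigma.
\end{equation}

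\subsection{Second transformation. Opening of a lens}

We open a lens around each cut. Its lips follow the rays $\arg s=\pm\pi/3$ in $\DD(3\rho)$, then the circles $\partial\DD(3\rho)$, and then the lines $\im z=\pm N^{-3/4}$. Put $S=(T_1\mp T_2\cL^{-1},T_2)$ in the upper and lower parts of the lenses, and $S=T$ elsewhere. On $E$, the row $S$ has the jump \eqref{Theta}. On the lips its additive jump is $(T_2\cL^{-1},0)$. Moreover,
\begin{equation}\label{pS}
p=S_{1+}F_++S_{1-}F_-\qquad\text{on }E.
\end{equation}

Outside $\DD(\rho/2)$, Proposition \ref{propL} and the signs of $\re\phi$ give $\|\cL^{-1}\|\le2$ in the lenses, and
\begin{equation}\label{far}
\|\cL^{-1}\|\le e^{-cN^{1/4}}\ \text{ on the lips},\qquad\|\cL_+(x)\|\le e^{-cN(1+x^{2m})}\ \text{ on }\R\setminus E.
\end{equation}
Within $\Omega_{\delta/3}$, these bounds persist up to distance $N^{-3/4}/2$ from the contours.

\subsection{Global parametrix}

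Let $\mathsf M=2^{-1/2}\left(\begin{smallmatrix}I&iI\\iI&I\end{smallmatrix}\right)$. Near $e$, the function $\mathsf E_0=\Theta\mathsf M^{-1}f_e^{\sigma_3/4}$ has no jumps and is $O(|z-e|^{-1/2})$, so it is analytic. It follows that $\det\Theta=1$.

The supremum of $\|\Theta\|$ outside $\DD(\rho)$ is bounded uniformly in the unitary data. Otherwise we divide by this supremum, bound $\mathsf E_0$ by the maximum principle, and pass to a subsequence. The limit is a nonzero solution of \eqref{Theta} that vanishes at infinity, which contradicts uniqueness. Hence $\mathsf E_0^{\pm1}$ are uniformly bounded. This gives $\|\Theta^{\pm1}\|\le C(1+\sd^{-1/4})$, and
\begin{equation}\label{ker}
\|\Theta(z')^{-1}\Theta(z)\|\le C\,\frac{\max\{\sd(z),\sd(z')\}^{1/2}}{\sd(z)^{1/4}\sd(z')^{1/4}},\qquad z,z'\in\DD_e(5\rho).
\end{equation}
We set
\[
R=S\Theta^{-1},\qquad\cA=\sup\{|R(z)|:z\in\Omega_{\delta/4}\setminus\DD(\rho)\}<\infty.
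\]
On the set in this supremum $|T|\le C\cA$. By the maximum principle, $|T_1|\le C\cA$ everywhere outside $\DD(\rho)$.

\subsection{A priori estimate at the endpoints}

Fix $\vartheta>0$, put $\eps=\vartheta\Lambda\sigma$, and suppose that $10\sigma\le\eps\le\rho/10$. With the Poisson kernel $\mathcal P_a(y)=a/(\pi(a^2+y^2))$, define
\[
[h]_x^2=\int_{|x+iy|<2\rho}|h(x+iy)|^2\,\mathcal P_\eps(y)\,dy,\qquad \cB=\cA+\max_e\,[s^{1/2}T_1]_0.
\]

\begin{lemma}\label{key}
We have $|T|\le C\cB\eps^{-1/2}$ on $\Omega_{\delta/4}\setminus\DD(\eps/2)$, where $C$ may depend on $\vartheta$.
\end{lemma}

\begin{proof}
Let $x_0\in\{0,-\sigma\}$. Suppose that $h$ is analytic in $\{\re s>x_0,\ |s|<2\rho\}$, continuous up to the boundary, and bounded by $h_0$ on the circular arc. Then $|h|^2$ is at most $h_0^2$ plus the half-plane Poisson integral of its values on the chord. We have $\mathcal P_a*\mathcal P_\eps=\mathcal P_{a+\eps}\le2\mathcal P_\eps$ for $a\le\eps$, and $\mathcal P_a(y-y')\le2(\eps^2+a^2+y'^2)(a\eps)^{-1}\mathcal P_\eps(y)$. Therefore
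\begin{equation}\label{Poi}
[h]_\sigma\le h_0+\sqrt2\,[h]_{x_0},\qquad|h(s)|\le h_0+C\frac{\eps+|s|}{(\eps\re s)^{1/2}}[h]_{x_0}\quad(\re s>0).
\end{equation}
Taking $h=s^{1/2}T_1$ and $x_0=0$, and using $|T_1|\le C\cA$ for $|s|\ge\rho$, we get
\begin{equation}\label{T1}
[s^{1/2}T_1]_\sigma\le C\cB,\qquad|T_1(s)|\le C\cB\,\frac{\eps+|s|}{(\eps|s|\re s)^{1/2}}\quad(\re s>0,\ |s|\le3\rho).
\end{equation}
To estimate $T_2$ we use the damping factor
\[
\omega(s)=(s+a\sigma)^{1/2}\exp\Bigl(-\frac{\Lambda a^3}{t+a}\Bigr),
\]
where $a$ is a large absolute constant.

\emph{Step 1. Removing the jump.} Let $s$ lie in the half-strip $\re t\ge-3$, $|\im t|\le1$, with $|s|\le11\rho/4$. We average $|J|$ over the disc of radius $\sigma$ around $s$. In the left half-plane we use $J(s)=T_1(-s)$, and in the right half-plane we use $J=T_1\cL$ and \eqref{Lloc}. The mean of $(|s|\,|\re s|)^{-1/2}$ over any such disc is at most $C/\sigma$. Hence \eqref{T1} and $\eps/\sigma=\vartheta\Lambda$ give
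\[
|J\omega|\le C\cB\Lambda(1+|t|)^2\exp\Bigl(\Lambda\Bigl(C_1-\tfrac12|t|^3-\re\frac{a^3}{t+a}\Bigr)\Bigr),
\]
with an absolute constant $C_1$. For large $a$, the inequality $\frac14|t|^3+\re(a^3/(t+a))\ge C_1+1$ holds throughout the half-strip. So $|J\omega|\le C\cB e^{-|t|}$ there. Define
\[
j(s)=\frac1{2\pi i}\int_{-2\sigma}^{5\rho/2}\frac{J(s')\omega(s')}{s'-s}\,ds'.
\]
Moving the path within the half-strip to distance $\sigma$ from $s$, we find $|j|\le C\cB$ for $\re s\ge-\sigma$, $|s|\le2\rho$. The function $h=T_2\omega-j$ is analytic in this region. On the circular arc it is bounded by $C\cB$; for the part with $\re s<0$ use \eqref{refl} and \eqref{Lone}. By \eqref{Poi},
\begin{equation}\label{one}
[T_2\omega]_\sigma\le\sqrt2\,[T_2\omega]_{-\sigma}+C\cB.
\end{equation}

\emph{Step 2. Reflection.} On the line $t=1+iy$, \eqref{Lloc} gives
\[
\frac1\Lambda\log\Bigl(\|\cL(s)^{-1}\|\,\Bigl|\frac{\omega(-s)}{\omega(s)}\Bigr|\Bigr)\le2-3y^2-\frac{2a^3(a^2-1-y^2)}{(a^2-1+y^2)^2+4y^2}.
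\]
For large $a$, the fraction is at least $a$ if $y^2\le4/3$, at least $0$ if $y^2\le a^2-1$, and at least $-2a$ otherwise. So the right side is at most $-2$ for all $y$. Also $|\omega(-s)|\le C|s|^{1/2}$ on this line. Multiplying \eqref{refl} by $\omega(-s)$ and using \eqref{T1}, we obtain
\[
[T_2\omega]_{-\sigma}\le e^{-2}[T_2\omega]_\sigma+C\cB.
\]
Both seminorms are finite and $\sqrt2e^{-2}<1$. Together with \eqref{one}, this yields $[T_2\omega]_{-\sigma}\le C\cB$.

\emph{Step 3. Pointwise bounds.} For $\re s>0$ and $|s|\ge\eps/4$ we have $|\omega(s)|\ge e^{-4a^3/\vartheta}|s|^{1/2}$. So \eqref{Poi} for $h$, together with \eqref{T1}, gives
\[
|T(s)|\le C\cB\eps^{-1/2}\bigl(|s|/|\re s|\bigr)^{1/2},\qquad\re s>0,\quad\eps/4\le|s|\le2\rho.
\]
This proves the lemma for $|\arg s|\le\pi/3$. By \eqref{refl} and \eqref{Lone}, the same bound holds for $T_2$ in the sectors $\pi/4<|\arg s|<3\pi/4$, where $T_2$ is analytic. Averaging over discs of radius $|s|/4$ gives $|T_2|\le C\cB\eps^{-1/2}$ for $\pi/3\le|\arg s|\le2\pi/3$ and $\eps/2\le|s|\le\rho$. One more use of \eqref{refl} gives the bound for $T_1$.
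\end{proof}

\subsection{Final transformation}

Let $\Sigma$ consist of the circles $\partial\DD(\eps)$, oriented clockwise, and of the parts of the lips and of $\R\setminus E$ outside them. Let $\Delta$ be $S$, $(T_2\cL^{-1},0)$ and $(0,T_{1+}\cL_+)$ on these three parts respectively. With $\Theta=\Theta_+$ on the real line, we have outside the discs
\begin{equation}\label{Cauchy}
R(z)=(\xi,0)+\frac1{2\pi i}\int_\Sigma\frac{\Delta(z')\Theta(z')^{-1}}{z'-z}\,dz'.
\end{equation}
Indeed, if we set $R=0$ in the discs, then $R$ minus the integral term is entire. It has polynomial growth and tends to $(\xi,0)$ along the imaginary axis.

By Lemma \ref{key} and \eqref{Lloc}, $|\Delta|\le C\cB\eps^{-1/2}$ on the circles. On the rays in $\DD(\rho)$, and in fixed sectors around them, $|\Delta|\le C\cB\eps^{-1/2}e^{-cN|s|^3}$. On the rest of $\Sigma$, \eqref{far} applies. Since $|dz'|\asymp|s|\,|ds|$ and $N\eps^3\ge1$,
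\begin{equation}\label{mass}
\int_\Sigma|\Delta|\,(1+\sd^{-1/4})\,|dz'|\le C\cB\eps.
\end{equation}
Let $z\in\Omega_{\delta/4}\setminus\DD(2\eps)$. The density in \eqref{Cauchy} is analytic near the lips and near the real line, so we may push $\Sigma$ away from $z$. In $\DD(\rho/2)$ we arrange that $|z'-z|\ge c\max\{\sd(z),\sd(z')\}$. Elsewhere we arrange that $|z'-z|\ge cN^{-3/4}$, and \eqref{far} absorbs this loss. Then \eqref{ker} and \eqref{mass} give
\begin{equation}\label{Sest}
|S(z)-(\xi,0)\Theta(z)|\le C\cB\eps\,\sd(z)^{-3/4}.
\end{equation}

\begin{lemma}\label{close}
Let $\vartheta=10$, so that $\eps\asymp\max\{\tau^2/N,N^{-1/3}\}$. If $\tau\le cN^{1/2}$ with $c$ small, then $\cB\le C$.
\end{lemma}

\begin{proof}
By \eqref{Sest}, $\cA\le1+C\cB\eps$. On $E$ we have $|T_{1\pm}|^2\,dx=d\nu$. For $\eps\le y\le2\rho$, take the point $z$ with $s=2ye^{i\pi/4}$. Both $z$ and $\bar z$ lie outside the lenses, and $qp^\#=T_2T_1^\#$. So \eqref{Herg} and \eqref{Sest} give
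\[
\int_{-y}^y|T_1(iy')|^2|y'|\,dy'\le Cy^2\Bigl|\im\int\frac{d\nu(x)}{x-z}\Bigr|\le Cy^2|T_2(z)|\,|T_1(\bar z)|\le C\Bigl(y+\frac{\cB^2\eps^2}{y}\Bigr).
\]
Let $1\le\kappa\le\rho/\eps$. Split the integral $[s^{1/2}T_1]_0^2$ at $|y|=\kappa\eps,2\kappa\eps,4\kappa\eps,\dots$ and apply this bound to each piece. The result is
\[
\cB^2\le C\bigl(\kappa+\cB^2/\kappa+\cB^2\eps^2\bigr),
\]
with $C$ independent of $\kappa$. Choose $\kappa$ large and then $\eps$ small.
\end{proof}

\subsection{Local parametrix below the Airy threshold}

Suppose that $\tau\le c_kN^{1/3}$, so that $\eps\asymp N^{-1/3}$. The function $\widetilde L=e^{\frac43Ns^3}\cL$ satisfies $\widetilde L(0)=I$, $\widetilde L(-s)=\widetilde L(s)^{-1}$ and $\|\widetilde L\|\le e^{C_0\tau|s|}$. By the Schwarz lemma, $\|\widetilde L-I\|\le C\tau|s|\le\frac12$ for $|s|\le2r_0$, where $r_0=c_0/\tau$ and $c_0\le\rho/4$ is small. So the principal root $Q=\widetilde L^{1/2}$ is analytic there, and $Q(-s)=Q(s)^{-1}$. We take $c_k$ so small that $2^{-k}r_0\ge4\eps$.

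Let $\Psi(\zeta)$ be the standard Airy solution with scalar blocks \cite[Section 5.5]{DR}. It has the local jumps of $S$ with $\cL$ replaced by $I$. Its first block column is $\sqrt{2\pi}(\Ai,-i\Ai')^T$ for $0<\arg\zeta<2\pi/3$, and
\[
\Psi(\zeta)\sim\zeta^{-\sigma_3/4}\mathsf M\Bigl(I+\sum_{j\ge1}\Psi_j\zeta^{-3j/2}\Bigr)e^{-\frac23\zeta^{3/2}\sigma_3}.
\]
Following \cite{DR}, but on a shrinking disc, we put
\[
\mathsf P=\mathsf E\,N^{\sigma_3/6}\Psi(N^{2/3}f_e)\,e^{\frac23Ns^3\sigma_3}\diag(Q^{-1},Q),\qquad
\mathsf E=\Theta\diag(Q,Q^{-1})\mathsf M^{-1}f_e^{\sigma_3/4}.
\]
The factor $\mathsf E$ is analytic for the same reason as $\mathsf E_0$. The matrix $\mathsf P$ has the jumps of $S$, and $S$, $\mathsf P^{-1}$ are bounded at $e$. So $S\mathsf P^{-1}$ is analytic in $\DD_e(2r_0)$. For $2^{-k}r_0\le|s|\le r_0$,
\begin{equation}\label{match}
I-\mathsf P^{-1}\Theta=\sum_{j=1}^{k-1}Q_jN^{-j}+O\bigl((\tau^3/N)^k\bigr),\qquad Q_j=O(\tau^{3j}),
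\end{equation}
where the $Q_j$ are determined by $Q$ and $f_e$.

Fix a radius $r'\in[2^{-k}r_0,r_0]$ and redefine $R=S\mathsf P^{-1}$ in $\DD(r')$. Then \eqref{Cauchy} holds everywhere off $\Sigma$, now with circles $\partial\DD(r')$ and with $\Delta=S(I-\mathsf P^{-1}\Theta)$ on them. By Lemma \ref{close} and \eqref{Sest}, $|S|\le C\sd^{-1/4}$ on $\Omega_{\delta/4}\setminus\DD(2\eps)$. So the circles contribute $O(r'\tau^3/N)$ to the integral in \eqref{mass}. The rest of $\Sigma$ contributes
\begin{equation}\label{rest}
O\bigl(\tau^{-1}e^{-cN/\tau^3}+e^{-cN^{1/4}}\bigr)=O(\tau^{3k-1}N^{-k}).
\end{equation}
Thus the integral in \eqref{mass} is now $O(\tau^2/N)$. The proof of \eqref{Sest} gives
\begin{equation}\label{Sest2}
|(R(z)-(\xi,0))\Theta(z)|\le C(\tau^2/N)\,\sd(z)^{-3/4}
\end{equation}
on $\Omega_{\delta/4}\setminus\DD(2r')$ and on $\partial\DD(r'/2)$.

\section{Proof of Theorem \ref{main}}

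\subsection{Outer and inner asymptotics. Norms}

On $\Omega_{\delta/4}\setminus\DD(\rho)$ we have $S=(\xi,0)\Theta+O(\tau^2/N)$. For $\tau\le c_1N^{1/3}$ this is \eqref{Sest2}. For larger $\tau$ it follows from \eqref{Sest} and Lemma \ref{close}, because then $\eps\le C\tau^2/N$.

Since $\xi$ is an arbitrary unit row, \eqref{pS} gives (ii). On $\partial\Omega_{\delta/4}$ we have $S=T$, and the maximum principle for $|T_1-\xi\Theta_{11}|$ gives (i). By \eqref{RH},
\[
-2\pi i\lim_{z\to i\infty}zT_2(z)=e^{-N\ell}\xi D(\infty)^{-1}\cH_N\bigl(D(\infty)^*\bigr)^{-1}.
\]
By \eqref{Cauchy}, the left side is $\xi\Theta^{(1)}+O(\tau^2/N)$. This is (iii).

For (v), multiply \eqref{Cauchy} by $\Theta(z)$. The formula with radius $r'$ expresses $S$ on $\partial\DD(2r')$ through $S$ on $\partial\DD(r')$. By \eqref{ker} and \eqref{match}, the integral operator involved has norm $O(\tau^3/N)$ with respect to $\sup\sd^{1/4}|\cdot|$. We substitute the formulas for $r'=r_0/2,\dots,2^{1-k}r_0$ successively into the formula for $r_0$, insert \eqref{match}, and collect powers of $N^{-1}$. The outermost integral gains a factor $r_0=c_0/\tau$, and the discarded contours contribute \eqref{rest}. This proves (v) on $\partial\Omega_{\delta/4}$, and the maximum principle extends it to the exterior.

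\subsection{Edge asymptotics}

Take $r'=r_0$. On $|s|=r_0/2$, the matrix $\Theta^{-1}\mathsf E\,r_0^{-\sigma_3/2}$ is bounded. By \eqref{Sest2} and the maximum principle, in $\DD_e(r_0/2)$ we have, by block columns,
\[
\mathsf E=\bigl(O(1),O(\tau)\bigr),\qquad(R-(\xi,0))\mathsf E=\bigl(O(\tau^3/N),O(\tau^4/N)\bigr).
\]
The Schwarz lemma gives $\mathsf E_{11}(z)=\mathsf E_{11}(e)+O(\tau^2|s|^2)$. From $\Theta=\mathsf E_0f_e^{-\sigma_3/4}\mathsf M$ and $Q(0)=I$ we get $\mathsf E_{11}(e)=\sqrt2\lim f_e^{1/4}\Theta_{11}$. For $0<\arg s<\pi/3$, the identity $S=R\mathsf P$ reads
\[
T_1=\sqrt{2\pi}\bigl[N^{1/6}(R\mathsf E)_1\Ai(N^{2/3}f_e)-iN^{-1/6}(R\mathsf E)_2\Ai'(N^{2/3}f_e)\bigr]e^{\frac23Ns^3}Q^{-1}.
\]
Both sides are analytic in $s$, so this holds for all $|s|<r_0/2$. If $|z-e|\le kN^{-2/3}$ and $c_k$ is small, then $|s|<r_0/4$ and $Q=I+O(\tau N^{-1/3})$. Now (iv) follows from $p=T_1F$ and $F=e^{N(v-\phi)/2}D^{-1}$. \qed

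\section{Proof of Theorem \ref{herm}}

\subsection{An explicit formula}

The theorem is covariant under a constant change of basis. So we may take $A$ in Jordan form and consider the weight
\begin{equation}\label{Wtheta}
e^{-x^2}e^{\theta Ax}Ke^{\theta A^*x},
\end{equation}
with $K$ positive definite and $\theta=1$. It will be useful to allow $0<\theta\le1$.

Write $A=\diag(\lambda_j)+X$, with $X$ nilpotent. In this section, blocks are indexed by the distinct eigenvalues. Let $\varrho$ be the representation of $SL_2$, irreducible on each Jordan cell, such that
\[
\varrho\begin{pmatrix}1&u\\0&1\end{pmatrix}=e^{uX},\qquad\varrho\begin{pmatrix}1&0\\u&1\end{pmatrix}=e^{uX'},\qquad\varrho\begin{pmatrix}u^{-1}&0\\0&u\end{pmatrix}=u^{\mathsf J}.
\]
Here $X'$ is nilpotent, and $\mathsf J=\diag(m_j)$ equals $\diag(1-d,3-d,\dots,d-1)$ on a cell of size $d$. Put $Z(u)=\varrho\left(\begin{smallmatrix}0&u\\-1/u&0\end{smallmatrix}\right)=Z(1)u^{\mathsf J}$. All these matrices are block diagonal, and identities in $SL_2$ give
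\begin{equation}\label{sl2}
e^{-X'/u}e^{uX}=Z(u)e^{X'/u},\qquad Z(u)^{-1}XZ(u)=-u^{-2}X'.
\end{equation}

For all but finitely many $w$ on the unit circle, the numbers $\re(\lambda\bar w)$ order the distinct eigenvalues. Block Gram--Schmidt in this order gives a piecewise constant matrix $\mathsf L(w)$ with $\mathsf L_{\lambda\lambda}=I$ and
\begin{equation}\label{GS}
\mathsf L_{\lambda\lambda'}=0\ \text{ if }\re((\lambda'-\lambda)\bar w)<0,\qquad(\mathsf LK)_{\lambda\lambda'}=0\ \text{ if }\re((\lambda'-\lambda)\bar w)>0.
\end{equation}
Then $\mathsf K=\mathsf LK\mathsf L^*$ is block diagonal and positive definite, and $\mathsf K_{\lambda\lambda}=(\mathsf LK)_{\lambda\lambda}$. By the Wiener--Masani theorem, $w^{-\mathsf J}\mathsf Kw^{\mathsf J}=\mathsf D\mathsf D^*$ with $\mathsf D$ block diagonal and $\mathsf D^{\pm1}\in H^\infty$. This construction is modeled on the triangular factorizations of Deift and Zhou \cite{DZ}. Put
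\[
\Upsilon(w)=\mathsf D(0)\mathsf D(w)^{-1}w^{-\mathsf J}.
\]
This function depends on neither the degree nor $\theta$. Let $h_n$ be the monic Hermite polynomials, and let $\gamma_n^2=n!/2^n$.

\begin{proposition}\label{expl}
Let $P_n$ and $\cH_n$ belong to \eqref{Wtheta}, with $\theta=\theta_n$ such that $t=\theta\sqrt{n/2}\to\infty$. Put $x=\sqrt{2n}\,z$ and $w=1/\varphi(z)$. Locally uniformly for $z\notin[-1,1]$,
\begin{align}
P_n(x)e^{\theta Xx}&=Z(t)\bigl[\Upsilon(w)+o(1)\bigr]h_n(x-\theta A_0),\label{E1}\\
\cH_n&=\sqrt\pi\gamma_n^2\,e^{\theta^2A_0^2/2}Z(t)\bigl[\mathsf D(0)\mathsf D(0)^*+o(1)\bigr]Z(t)^*e^{\theta^2A_0^2/2}.\label{E2}
\end{align}
\end{proposition}

\begin{proof}
Let $\psi_k=\pi^{-1/4}\gamma_k^{-1}h_ke^{-x^2/2}$ be the Hermite functions, and $\mathcal F_k=\operatorname{span}\{\psi_0,\dots,\psi_k\}$. The operator $b=(x-\partial_x)/2$ satisfies $b^k\psi_0=\gamma_k\psi_k$ and $2bb^*\psi_k=k\psi_k$. Define unitary operators on $L^2(\R)$ by
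\[
\cD_\lambda f(x)=e^{i\theta x\im\lambda}f(x-\theta\re\lambda).
\]
On rows, let $\cD$ act as $\cD_{\lambda_j}$ in the $j$-th entry. We give rows the inner product $\int f_1Kf_2^*$, whose norm is equivalent to the standard one.

\emph{Step 1. The nilpotent part.} For a row polynomial $p$, completing the square and using $e^{\theta Xx}\psi_0=e^{\theta^2X^2/4}e^{\theta Xb}\psi_0$ gives
\[
p(x)e^{\theta Ax}\psi_0=\cD\bigl[\hat p(b)e^{\theta Xb}\psi_0\bigr].
\]
The map $p\mapsto\hat p$ is a linear bijection that preserves degrees. It multiplies the leading coefficient on the right by $C_\theta=\exp(\theta^2(A_0^2/2+A_0X+X^2/4))$. By \eqref{sl2}, $C_\theta Z(t)=e^{\theta^2A_0^2/2}Z(t)(I+o(1))$.

For $k-n$ bounded, we have $\theta^l\gamma_{k+l}/\gamma_k\sim t^l$ for each fixed integer $l$. So \eqref{sl2}, applied to the monic polynomial $u^ke^{-X'/(\theta u)}$, gives
\begin{equation}\label{nil}
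b^ke^{-X'/(\theta b)}e^{\theta Xb}\psi_0=\gamma_kZ(t)\bigl[\diag(\psi_{k+m_j})+o(1)\bigr]\qquad\text{in }L^2.
\end{equation}
Consider the spaces of rows
\[
\mathcal V=\{\hat p(b)e^{\theta Xb}\psi_0:\deg\hat p<n\},\qquad\mathcal V^0=\mathcal F_{n-1+m_1}\oplus\dots\oplus\mathcal F_{n-1+m_r}.
\]
Both have dimension $rn$, and both contain all rows with entries in $\mathcal F_{n-r}$. By \eqref{nil}, each of the boundedly many remaining basis vectors of $\mathcal V^0$ is within $o(1)$ of $\mathcal V$. So the orthogonal projections onto $\cD\mathcal V$ and $\cD\mathcal V^0$ differ by $o(1)$ in norm. Using \eqref{nil} with $k=n$, we conclude that
\begin{equation}\label{Phi}
P_ne^{\theta Ax}\psi_0=\gamma_ne^{\theta^2A_0^2/2}Z(t)\bigl[\Phi+o(1)\bigr]\qquad\text{in }L^2.
\end{equation}
Here the $i$-th row of $\Phi$ is the unique element of $\cD(\psi_{n+m_i}\mathbf e_i+\mathcal V^0)$ orthogonal to $\cD\mathcal V^0$, and $\mathbf e_i$ is the $i$-th unit row.

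\emph{Step 2. Two different eigenvalues.} For $f=\sum f_kw^k$ in $L^2$ of the unit circle, put $\iota f=\sum_{k\le n}f_k\psi_{n-k}$. Let $\eta=\lambda'-\lambda\ne0$, and let $\chi$ be the indicator of $\{\re(\eta\bar w)>0\}$. For fixed $l$, let $\Pi_l$ be the orthogonal projection onto $\cD_{\lambda'}\mathcal F_{n+l}$. We claim that
\begin{equation}\label{proj}
\Pi_l\cD_\lambda\iota f-\cD_\lambda\iota(\chi f)\to0.
\end{equation}
Since $\cD_\lambda^*b^*\cD_\lambda=b^*+\theta\lambda/2$, the operator $\cD_\lambda^*\Pi_l\cD_\lambda$ is the spectral projection on $(-\infty,0]$ of
\[
\frac{2bb^*-n-l+\theta^2|\eta|^2/2}{t}-\frac{\eta b+\bar\eta b^*}{\sqrt{n/2}}.
\]
Identify $\psi_{n-k}$ with $w^k$, and extend this operator by zero on the powers $k>n$. On trigonometric polynomials it converges to multiplication by $-2\re(\eta\bar w)$, which is bounded and has no eigenvalues. Convergence on a common core implies strong resolvent convergence. This in turn implies strong convergence of the spectral projections of intervals whose ends are not eigenvalues of the limit \cite[Theorems VIII.24, VIII.25]{RS}. Applying this to the positive and negative parts of the limit spectrum proves \eqref{proj}.

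The second term in \eqref{proj} does not depend on $l$. Subtracting two consecutive values of $l$ and using density, we get
\begin{equation}\label{orth}
\langle\cD_\lambda\iota f_1,\cD_{\lambda'}\iota f_2\rangle\to0\qquad(\lambda\ne\lambda').
\end{equation}

\emph{Step 3. The limit of $\Phi$.} We claim that
\begin{equation}\label{trial}
\Phi_{ij}=\cD_{\lambda_i}\iota(\Upsilon\mathsf L)_{ij}+o(1)\qquad\text{in }L^2.
\end{equation}
It suffices to verify the two defining properties of $\Phi$ up to $o(1)$. That is, the $(i,j)$ entry must lie in $\cD_{\lambda_j}(\delta_{ij}\psi_{n+m_j}+\mathcal F_{n-1+m_j})$, and $\cD_{\lambda_i}\iota(\Upsilon\mathsf LK)_{ij}$ must be orthogonal to $\cD_{\lambda_j}\mathcal F_{n-1+m_j}$.

If $\lambda_i\ne\lambda_j$, both follow from \eqref{GS} and \eqref{proj}. If $\lambda_i=\lambda_j$, both hold exactly. Indeed, $(\Upsilon\mathsf L)_{ij}=\Upsilon_{ij}\in w^{-m_j}(\delta_{ij}+wH^2)$, while
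\[
(\Upsilon\mathsf LK)_{ij}=(\Upsilon\mathsf K)_{ij}=\bigl(\mathsf D(0)\mathsf D(w)^*\bigr)_{ij}w^{-m_j}
\]
contains only powers $w^k$ with $k\le-m_j$. This proves \eqref{trial}. Now \eqref{E2} follows from \eqref{Phi}, \eqref{orth} and $\Upsilon\mathsf K\Upsilon^*=\mathsf D(0)\mathsf D(0)^*$.

\emph{Step 4. Complex arguments.} The $(i,j)$ entry of the bracket in \eqref{Phi} has the form $\cD_{\lambda_j}\sum_{k=-r}^nc_k\psi_{n-k}$, with $\sum|c_k|^2\le C$. By \eqref{trial} and \eqref{orth}, $c_k$ tends to the $k$-th Fourier coefficient of $\Upsilon_{ij}$.

The scalar outer asymptotics, with $h_l'=lh_{l-1}$ and $g'=2/\varphi$, give $\psi_{l-1}(y)/\psi_l(y)=1/\varphi(y/\sqrt{2l})+o(1)$ as $l\to\infty$. This is uniform when $y/\sqrt{2l}$ stays away from $[-1,1]$. For bounded $l$ the ratio tends to $0$ as $y\to\infty$. So for $y=\sqrt{2n}\,z+O(1)$ we have $\psi_{n-k}(y)/\psi_n(y)\to w^k$, with a geometric majorant uniform in $n$. By dominated convergence the entry equals $(\Upsilon_{ij}(w)+o(1))\cD_{\lambda_j}\psi_n(x)$. Finally,
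\[
\gamma_n\cD_\lambda\psi_n(x)=e^{\theta\lambda x-\theta^2(\re\lambda)^2/2}\,h_n(x-\theta\re\lambda)\,\psi_0(x),
\]
and \eqref{E1} follows.
\end{proof}

\subsection{Outer asymptotics and norms}

Taylor expansion of $g$ in the scalar outer asymptotics gives
\begin{equation}\label{shift}
h_n(x-\theta A_0)=h_n(x)\,(I+o(1))\exp\Bigl(-\frac{\theta^2A_0^2}{\varphi(z)^2-1}\Bigr)e^{-2twA_0}.
\end{equation}
We use Proposition \ref{expl} twice, with $(n,\theta)=(N,1)$ and with $(n,\theta)=(N^2,N^{-1/2})$. In both cases $t=\sqrt{N/2}$, and the rescaled matrix part is the same, so $D$ is the same.

In the second case Theorem \ref{main} applies, since $\tau^2/n\to0$. Put $Y=Z(t)^{-1}D(\infty)$. Comparing (iii) with \eqref{E2} shows that $Y^{\pm1}$ are bounded and that $YY^*\to\mathsf D(0)\mathsf D(0)^*$. Comparing (i) with \eqref{E1} and \eqref{shift} gives
\[
Z(t)\Upsilon(w)e^{-2twA_0}e^{-2tzX}=D(\infty)\bigl[I+o(1)\bigr]D(z)^{-1}.
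\]
We insert these two facts in \eqref{E1} and \eqref{E2} for the first case. Since $A_0$ commutes with $Z(t)$ and $\Upsilon$, we obtain \eqref{Hout} and \eqref{Hnorm}.

\subsection{Inner asymptotics}

We return to Section \ref{sd}, with $\tau=C\sqrt N$ and $\delta$ as small as we like. Now $\sigma\to0$ and $\Lambda\sigma$ is constant. So Lemma \ref{key} and \eqref{Cauchy} apply with $\eps=\rho/10$. By \eqref{Hnorm}, $\nu(\R)\le C$, and hence $\cB\le C(1+\cA)$.

In \eqref{Cauchy}, all contours except the circles contribute $o(1+\cA)$ on $\Omega_{\delta/4}\setminus\DD(\rho)$. So along subsequences $R/(1+\cA)$ converges uniformly on this set to a function $R^\infty$ that is analytic outside $\overline{\DD(\eps)}$. By \eqref{Hout}, outside the lenses
\[
(R\Theta)_1=T_1=\xi\,\Theta_{11}Y^{-1}\Xi Y+o(1).
\]
If $\cA\to\infty$ along a subsequence, then $(R^\infty\Theta)_1$ vanishes identically. By the jump on $E$, so does $(R^\infty\Theta)_2$. This contradicts $\sup|R^\infty|=1$, so $\cA$ is bounded.

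Along any subsequence on which $R$ and $Y$ converge, the identity theorem now determines the limit of $(R\Theta)_1$ up to the cut. Thus $S_{1\pm}=\xi\,\Theta_{11\pm}Y^{-1}\Xi_\pm Y+o(1)$ on $E\setminus\DD(\rho)$. Since $Y^{-1}\Xi Y=D(\infty)^{-1}\Xi D(\infty)$, formula \eqref{pS} gives \eqref{Hin}. \qed

\section{Conclusions and outlook}

On the scale given by condition (A), Theorem \ref{main} covers the whole range in which the Szeg\H{o} and Airy formulas hold uniformly in $M$. Together with Theorem \ref{herm}, it gives outer, inner and norm asymptotics for every weight \eqref{fixed}. It also gives edge asymptotics whenever $A$ is nilpotent or $\deg v\ge4$.

We have not obtained edge asymptotics for quadratic $v$ and general $A$. In that case we expect a separate Airy edge for each real part of an eigenvalue. For $\tau$ of order $N^{1/2}$ or larger, we have no formula for general $M$ to replace the one in Theorem \ref{main}.

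\end{document}
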